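\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Reconstruction of Manifold Embeddings of Graphons]{Reconstruction of Manifold Embeddings of Graphons with Sharp Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the $n$ vertices of a random graph have i.i.d.\ latent positions $U_i$ on an unknown closed manifold of dimension $d\ge2$, and let edges appear independently with probabilities $w(U_i,U_j)$. Suppose that $w$ jumps over a given level along an unknown smooth, curved hypersurface, and is otherwise arbitrary. For every $\epsilon>0$ we give a polynomial-time algorithm, using no model for the geometry, that finds the side of the jump on which each pair of vertices lies, with at most $n^{\epsilon}$ mistakes per vertex. This is optimal up to the factor $n^\epsilon$. We also recover the latent positions, up to a smooth change of variables, with error $n^{-1+\epsilon}$. Thus the fast rate found by Janssen and Smith for orderings of the line holds in every dimension. As a consequence, graphons that are H\"older on each side of such a jump can be estimated in polynomial time at the known-positions regression rate, up to an additive term $n^{-1+\epsilon}$.
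\end{abstract}
\maketitle

\section{Introduction}

This paper studies how much of the latent geometry of a random graph can be computed from its edges. We start from the one-dimensional version of the question, known as \emph{seriation}. There the vertices have hidden positions in $[0,1]$, nearby vertices are more likely to be adjacent, and the goal is to put the vertices in order. Janssen and Smith \cite{JS} discovered that the usual statistical rate $n^{-1/2}$ can be far from the truth. If the edge probability drops abruptly to zero, their algorithm finds every rank to within $n^{\epsilon}$, which corresponds to a resolution of $n^{-1+\epsilon}$. It does so without a formula for the edge probabilities.

They asked when such ``super-small'' errors occur, and whether a single algorithm can cover the situations in which they do. Their method, and its extension in \cite{JLS}, depend on the order of the line. Most latent position models have more than one dimension, and we take up the question in that setting.

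Let $M$ be a compact smooth manifold without boundary, of dimension $d\ge 2$. Let $\mu$ be a probability measure on $M$ with a smooth positive density, and let $w:M^2\to[0,1]$ be symmetric and measurable. We write $G\sim w$ for the graph on $[n]$ whose adjacency matrix $A$ is generated as follows:
\begin{enumerate}
\item Draw $U_1,\dots,U_n$ independently from $\mu$.
\item Given these points, let $A_{ij}=A_{ji}$, $i<j$, be independent Bernoulli variables with means $w(U_i,U_j)$.
\end{enumerate}
A useful example to keep in mind is the noisy geometric graph on a Riemannian manifold,
\begin{equation}\label{eq:example}
w(x,y)=\begin{cases}p,&\dist(x,y)<r,\\ q,&\dist(x,y)\ge r,\end{cases}\qquad 0\le q<p\le1 .
\end{equation}
Our results do not require a metric, or constant probabilities. We assume that $w$ jumps across the zero set of some smooth function $F$. None of $M$, $\mu$, $F$, $w$ is known to the algorithm.

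Two objects take the place of the ordering. The first is the \emph{hidden graph}
\[
H_{ij}=\one\{F(U_i,U_j)>0\}.
\]
In seriation this is a unit interval graph, and it encodes the order. The second is the list of latent positions up to a smooth change of variables, just as an ordering is the list of positions up to a monotone one. So we ask: \textbf{how accurately can $H$ and the positions be recovered from $G$ in polynomial time?} We show that both can be recovered at resolution $n^{-1+\epsilon}$, whatever the dimension.

\begin{remark}[Two Natural Barriers]
A typical vertex is at distance of order $n^{-1/d}$ from its nearest neighbour, so a method that averages similar rows of $A$ blurs the jump at that scale. A method that averages each row against fixed functions, such as a spectral embedding, has noise of order $n^{-1/2}$. We need to go well below both scales.
\end{remark}

\subsection{High-Level Algorithm Description}

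The algorithm zooms in on each vertex $o$. It maintains coordinates for the vertices within distance about $\rho$ of $o$. These agree with some smooth chart up to an error $\rho^{s+1/2}$, where $s$ is a large integer. One step reduces $\rho$ as follows.
\begin{enumerate}
\item Each distant vertex $j$ cuts the patch along the nearly flat surface $F(\cdot,U_j)=0$. We fit this surface by a polynomial of degree $s$. The fit is about as accurate as the current coordinates.
\item We correct all points and all surfaces \emph{simultaneously}, so as to agree with as many entries of $A$ as possible. Only pairs in which the point is close to the surface are affected. These pairs form a sparse bipartite graph that resembles the Radon transform. It therefore has few large singular values, and this makes the optimization tractable.
\item A displacement of the points that cannot be detected by polynomial surfaces in any direction must be smooth. So, at most vertices, the remaining error is close to a smooth function, which we absorb into the chart.
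\item A bounded number of alternating fits repairs the exceptional vertices.
\end{enumerate}

\subsection{Basic Notation}

As in \cite{JS}, an event holds \emph{with extreme probability} (w.e.p.) if it fails with probability at most $n^{-c_1(\log n)^{c_2}}$ for some $c_1,c_2>0$ and all large $n$. Polynomially many such events, with uniform constants, hold simultaneously w.e.p.

We fix an auxiliary Riemannian metric on $M$. Constants $c,C$, and those in $O(\cdot)$ and $\asymp$, may depend on the model and on $s$, but not on $n$, which is always assumed large. The closed ball of radius $r$ about $0\in\R^d$ is $B_r$. We write $\|\cdot\|$ for the operator norm of a matrix, and for the largest absolute coefficient of a polynomial. We set $\sgn 0=-1$.

\subsection{A Simple Assumption}

Given $F$, write $N_x=\{y:F(x,y)>0\}$ and $\Sigma_x=\{y:F(x,y)=0\}$.

\begin{assumption}[Sharp Curved Boundary]\label{as:main}
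There are $\tau\in(0,1)$, $\gamma>0$ and a symmetric $F\in C^\infty(M^2)$ with the following properties.
\begin{enumerate}
\item (Gap.) $w\ge\tau+\gamma$ where $F>0$, and $w\le\tau-\gamma$ where $F<0$.
\item (Identifiability.) $x\in N_x$ for all $x$, and $N_x\ne N_{x'}$ whenever $x\ne x'$.
\item (Curvature.) For every $x$, the set $\Sigma_x$ is nonempty, $\nabla_xF$ and $\nabla_yF$ do not vanish on it, and $y\mapsto\nabla_xF(x,y)/|\nabla_xF(x,y)|$ is a local diffeomorphism from $\Sigma_x$ to the unit sphere of $T_xM$.
\end{enumerate}
\end{assumption}

Part (1) is the gap condition of \cite{JS}, except that $w$ need not vanish on one side. It imposes no continuity or monotonicity. Part (3) says that the boundaries passing through a point turn as their centres move. It is the condition of nonvanishing \emph{rotational curvature} of Phong and Stein \cite{PS}. The map in (3) is onto, because its image is open and closed in a connected sphere.

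\begin{remark}[Examples]
The assumption holds in the following cases.
\begin{itemize}
\item[(i)] The graphon \eqref{eq:example}, on any closed Riemannian manifold, for $r$ below the injectivity radius. Take $F=r-\dist$ near its zero set. The map in (3) sends $y$ to the direction of the geodesic from $x$ to $y$, and $x$ is recovered from $N_x$ by following an inward normal for time $r$.
\item[(ii)] Any graphon satisfying (1) for a smooth symmetric function that is close in $C^2$ to the $F$ of (i), since (2) and (3) together are stable under such perturbations. This allows the neighbourhoods to vary in size and shape from point to point.
\end{itemize}
\end{remark}

\subsection{Main Results}

The only inputs to our main algorithm are $G$, the dimension $d$, the level $\tau$, and an integer $s$.

\begin{thm}[Reconstruction of the Hidden Graph]\label{thm:graph}
Let Assumption \ref{as:main} hold and let $G\sim w$. Fix $\epsilon\in(0,1)$ and an integer $s\ge(d+1)/\epsilon$. Algorithm \ref{alg:main} runs in polynomial time, and w.e.p.\ its output $\hat H$ has the following properties:
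\begin{enumerate}
\item $\hat H_{ij}=H_{ij}$ whenever $|F(U_i,U_j)|\ge n^{-1+\epsilon}$;
\item every row of $\hat H$ differs from that of $H$ in at most $n^\epsilon$ entries.
\end{enumerate}
\end{thm}

\begin{thm}[Reconstruction of the Embedding]\label{thm:embed}
Let Assumption \ref{as:main} hold and let $G\sim w$. Fix $\epsilon\in(0,1)$ and an integer $\ell\ge2$. From $G,d,\tau,\epsilon,\ell$ one can compute in polynomial time points $\hat U_1,\dots,\hat U_n\in\R^n$ such that, w.e.p., there is an embedding $\Psi:M\to\R^n$ with
\[
\max_i|\hat U_i-\Psi(U_i)|\le n^{-1+\epsilon},\qquad \|\Psi\|_{C^\ell}\le C,\qquad |\Psi(x)-\Psi(x')|\ge c\dist(x,x').
\]
\end{thm}

Norms in $\R^n$ are Euclidean. Some change of variables is unavoidable, since the law of $G$ is unchanged when $\mu$ and $w$ are transported by a diffeomorphism. The content of the theorem is that any prescribed number of derivatives of $\Psi$ stay bounded as $n$ grows.

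The main downstream task in \cite{JS,JLS} is graphon estimation. Here we obtain:

\begin{thm}[Graphon Estimation]\label{thm:est}
Let Assumption \ref{as:main} hold and let $G\sim w$. Suppose that on each of $\{F>0\}$ and $\{F<0\}$ the graphon $w$ agrees with a function on $M^2$ of H\"older smoothness $\alpha>0$. Fix $\epsilon\in(0,1)$. From $G,d,\tau,\alpha,\epsilon$ one can compute in polynomial time a matrix $\hat w$ such that, w.e.p.,
\[
\frac1{n^2}\sum_{i<j}\big(\hat w_{ij}-w(U_i,U_j)\big)^2\le C\big(n^{-2\alpha/(\alpha+d)}+n^{-1+\epsilon}\big).
\]
\end{thm}

The first term is the classical optimal rate for regression in dimension $2d$ from $n^2$ observations at known locations \cite{Stone}. The exponent $-1$ in Theorems \ref{thm:graph} and \ref{thm:est} cannot be improved:

\begin{thm}[Lower Bound]\label{thm:lower}
Let $F$ satisfy parts (2) and (3) of Assumption \ref{as:main}, and let $w=q+(p-q)\one\{F>0\}$ with $0<p-q<1$. Every estimator, even one that knows $M,\mu,F,p,q$, has $\mathbb P[\hat H_{ij}\ne H_{ij}]\ge c/n$ for all $i\ne j$. Consequently every estimator of $w(U_i,U_j)$ has mean squared error at least $c/n$.
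\end{thm}

\begin{remark}[Scope]
The proofs of Theorems \ref{thm:graph} and \ref{thm:embed} use only that, given all the positions, the edges are independent with probability at least $\tau+\gamma$ on $H$ and at most $\tau-\gamma$ off $H$. These probabilities may be chosen by an adversary. On the other hand, we do not treat manifolds with boundary, degenerate curvature, or sparse graphs. Our argument also needs $d\ge2$, so it complements the one-dimensional theory and does not contain it.
\end{remark}

\subsection{Running Time}

The algorithms are deterministic. Counting arithmetic operations and singular value decompositions, their cost is a polynomial in $n$ whose degree depends on $d$ and $s$. They use exhaustive searches, and their tuning parameters vary extremely slowly with $n$ so that they need not depend on the model. We make no claim that they are practical.

\subsection{Main Contributions and Related Work}

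We know of no earlier polynomial-time guarantee with resolution finer than $n^{-1/2}$ when $d\ge2$ and the geometry is unknown. We compare with three lines of work, and then credit the tools that we borrow.

\subsubsection{Seriation}
Under Lipschitz-type conditions the optimal rate is $\sqrt{\log(n)/n}$ \cite{GIV,IGV}. Faster rates for sharp boundaries begin with \cite{JS}. Janssen, Lin and Smith \cite{JLS} extend them to graphons that vanish like a power at the boundary, and deduce efficient graphon estimators. Graf, Carpentier and Verzelen \cite{GCV} recover a level set of a permuted bi-isotonic matrix with $n\,\mathrm{polylog}(n)$ mistakes. These are the results closest to Theorem \ref{thm:graph}. All of them concern one latent dimension and use monotonicity. We take from \cite{JS} the principle that each round should look only at a thin band around the estimated boundary.

\subsubsection{Geometric Graphs}
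In Euclidean domains, positions have been estimated from graph distances \cite{ACPV,DMM}. Dani, D\'iaz, Hayes and Moore \cite{DDHM} combine these with counts of common neighbours. Rescaled to the unit square, their best bound is $O(\sqrt{\log(n)/n})$, and it uses the known shape of the neighbourhoods. For unknown manifolds, Huang, Jiradilok and Mossel \cite{HJM1,HJM2} estimate distances when $w$ is a regular decreasing function of the distance, at polynomial rates whose exponents decay with $d$. Several of these papers allow sparse graphs.

\subsubsection{Estimating Graphons}
The minimax estimator of Gao, Lu and Zhou \cite{GLZ} requires a search over partitions of the vertices. For $\alpha$-H\"older graphons with no jump, singular value thresholding achieves $n^{-2\alpha/(2\alpha+d)}$ \cite{Xu}, and Luo and Gao \cite{LG} give evidence, for $d=1$, that the minimax rate is out of reach in polynomial time. The rate in Theorem \ref{thm:est} is faster than the one in \cite{Xu}. A sharp curved boundary helps the algorithm, because it reveals where the vertices are.

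\subsubsection{Techniques}
The gap condition is the bounded noise condition of \cite{MN}, and localization near a decision boundary is familiar in learning theory \cite{ABL}. Algorithm \ref{alg:label} is subspace enumeration \cite{Kolla,ABS}. Lemma \ref{lem:dom} is a version of the local-to-global argument of \cite{BRS}; see also \cite{AHRS}. The exponential in Algorithm \ref{alg:init} is a standard way to make a kernel universal \cite{CS}. The induction over shrinking balls, with a polynomial correction at each scale, is modelled on regularity theory for elliptic equations \cite{Caf}.

\subsection{Paper Guide}

Section \ref{sec:alg} states the algorithms, and Section \ref{sec:est} collects the estimates used to analyze them. Section \ref{sec:init} treats the initial patches. Section \ref{sec:iter} treats the refinement and proves Theorem \ref{thm:graph}. Section \ref{sec:down} proves Theorems \ref{thm:embed} and \ref{thm:est}, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}. The lemmas of Section \ref{sec:est} are proved in the appendix.

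\section{Algorithms for General Latent Manifolds}\label{sec:alg}

\subsection{Some Further Notation}

Fix an integer $s\ge2$, and set $c_0=1/(5(s+d))$ and $T=20(s+d)+1$. Our slowly varying parameters are
\begin{equation}\label{eq:param}
k=\lceil\log\log\log n\rceil,\qquad \rho_0=\frac1{\log k},\qquad \kappa=\frac1{\log(1/\rho_0)},\qquad K=\log(1/\kappa).
\end{equation}
Each of $n,\,k,\,1/\rho_0,\,1/\kappa,\,K$ tends to infinity, more slowly than any positive power of the one before it. We use this constantly.

Write $\bar A_{ij}=A_{ij}-\tau$ for $i\ne j$, and $\bar A_{ii}=0$. Write $F_{ij}=F(U_i,U_j)$ and $S_{ij}=\sgn F_{ij}$. The gap condition says that
\begin{equation}\label{eq:gap}
\E[\bar A_{ij}S_{ij}\mid U]\ge\gamma\qquad(i\ne j).
\end{equation}

A \emph{patch} at a vertex $o$ is a set $V\ni o$ of vertices, with points $y_i\in\R^d$ for $i\in V$. To \emph{zoom by $a$} is to replace each $y_i$ by $a(y_i-y_o)$, and then discard the vertices with $|y_i|>4$.

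Let $\mathcal P$ be the set of polynomials on $\R^d$ of the form $\pm z_l+q(z)$, where $l\in[d]$ and $q$ has degree at most $s$ and does not involve the coordinate $z_l$. We require the coefficients of $q$ to lie in $n^{-2}\Z$, and to be at most $10d$, $2$ and $\kappa$ in absolute value for the constant, linear and higher terms respectively. Thus $|\mathcal P|=n^{O(1)}$.

\subsection{Algorithms for Theorem \ref{thm:graph}}

\begin{alg}[Main Estimation Algorithm]\label{alg:main}
\emph{Input:} $G,d,\tau,s$. \emph{Output:} a symmetric matrix $\hat H$.

Run \textit{Initialize}. Then, for each vertex $o$, take its patch, set $\rho=\rho_0$, and do the following.
\begin{enumerate}
\item While $\rho>n^{-1/(s+d)}$:
\begin{enumerate}
\item set $\eta=\rho^{s-1/2}$, run \textit{Synchronize}$(\eta)$, and zoom by $K$;
\item run \textit{Clean}$(K^2\eta)$, and zoom by $2^{T+2}$;
\item replace $\rho$ by $\rho/(2^{T+2}K)$.
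\end{enumerate}
\item Run \textit{Fit} on $\{i:|y_i|\le2\}$. For $j\ge o$, set $\hat H_{oj}=\hat H_{jo}=\one\{p_j(0)>0\}$.
\end{enumerate}
\end{alg}

We call the vertices of the patch \emph{rows}. Any vertex, in its role of cutting the patch, is a \emph{column}.

\begin{alg}[\textit{Fit}]\label{alg:fit}
\emph{Input:} a set $R$ of rows with positions $y_i$.

For each $j\in[n]$, return a $p_j\in\mathcal P$ that maximizes $\sum_{i\in R}\bar A_{ij}\sgn p(y_i)$.
\end{alg}

The next routine approximately maximizes $\sum_{i,j}W_{ij}(u_i,v_j)$ over labels $u_i$ of $n_1$ rows and $v_j$ of $n_2$ columns. Let $\mathbf W$ be the matrix with entry $W_{ij}(u,v)$ in position $((i,u),(j,v))$.

\begin{alg}[\textit{Label}]\label{alg:label}
\emph{Input:} weights $W_{ij}(u,v)$ and a tolerance $\varsigma$.
\begin{enumerate}
\item In the span of the right singular vectors of $\mathbf W$ with singular value above $\varsigma$, take a grid that is a $(\varsigma\sqrt{n_2}/\|\mathbf W\|)$-net of the ball of radius $\sqrt{n_2}$. If this requires more than $n$ points, return arbitrary labels.
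\item For each grid point $x$, let $u_i$ maximize $(\mathbf Wx)_{(i,u)}$, and then let $v_j$ maximize $\sum_iW_{ij}(u_i,v)$.
\item Return the best labelling found.
\end{enumerate}
\end{alg}

All of the gain in accuracy comes from the following step.

\begin{alg}[\textit{Synchronize}]\label{alg:sync}
\emph{Input:} a patch and a number $\eta$.
\begin{enumerate}
\item Run \textit{Fit} on $\{i:|y_i|\le2\}$. Keep the rows with $|y_i|\le3/2$ and the columns with $|p_j(0)|\le|\nabla p_j(0)|$.
\item Let the row labels be the vectors $u\in\kappa\Z^d\cap B_2$. Let the column labels be the polynomials $P$ of degree at most $s$ with coefficients in $\kappa\Z\cap[-K,K]$. Put
\[
c_{ij}(u,P)=\sgn\big(p_j(y_i+\eta u)+\eta P(y_i)\big).
\]
\item Run \textit{Label} with $W_{ij}(u,P)=\bar A_{ij}\big(c_{ij}(u,P)-c_{ij}(0,0)\big)$ and $\varsigma=\kappa\eta\sqrt{n_1n_2}$.
\item Replace each $y_i$ by $y_i+\eta u_i$.
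\end{enumerate}
\end{alg}

\begin{alg}[\textit{Clean}]\label{alg:clean}
\emph{Input:} a patch with positions $y_i=y_i^0$, and a number $\eta$.

For $r=2,1,\dots,2^{2-T}$ (a total of $T$ rounds):
\begin{enumerate}
\item Run \textit{Fit} on $\{i:|y_i^0|\le r\}$, using the current positions $y_i$.
\item Discard the rows with $|y_i^0|>r/2$. For each remaining row, replace $y_i$ by a maximizer of $\sum_{j\in[n]}\bar A_{ij}\sgn p_j(y)$ over $y\in n^{-2}\Z^d$ with $|y-y_i^0|\le2\eta$.
\end{enumerate}
\end{alg}

Finally, we describe how the process is started.

\begin{alg}[\textit{Initialize}]\label{alg:init}
\emph{Input:} $G$. \emph{Output:} a patch at every vertex.
\begin{enumerate}
\item For each $i$, run \textit{Label} on the rows and columns $[n]\setminus\{i\}$, with row labels $u\in\{\pm1\}^k$, column labels $v\in[k]$, weights $W_{aj}(u,v)=\bar A_{aj}u(v)$, and $\varsigma=n/k$. Set $H^0_{ii}=1$ and
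\[
H^0_{ij}=\one\Big\{\textstyle\sum_{j':\,v_{j'}=v_j}\bar A_{ij'}>0\Big\}\qquad(j\ne i).
\]
\item With the exponential taken entrywise, let $Z_1,\dots,Z_n$ be the rows of
\begin{equation}\label{eq:Z}
Z=n^{-3/2}\,H^0\exp\big[n^{1-2s}(H^0)^{2s-1}(H^0)^{\top}\big].
\end{equation}
\item For each $o$, let $V=\{i:|Z_i-Z_o|\le4\rho_0\}$. Choose $d$ of the vectors $Z_i-Z_o$, $i\in V$, that span the largest volume. Let $\pi:\R^n\to\R^d$ be the orthogonal projection onto their span, in an orthonormal basis. Set $y_i=\pi(Z_i-Z_o)/\rho_0$.
\end{enumerate}
\end{alg}

\section{Main Estimates}\label{sec:est}

\subsection{Geometry and Accurate Patches}

The gradients of $F$ do not vanish on its zero set. So for every interval $I$ in a fixed neighbourhood of $0$, every $x$, and every ball $D\subset M$ of radius $r$,
\begin{equation}\label{eq:slab}
\mu\{y\in D:F(x,y)\in I\}\le Cr^{d-1}|I|.
\end{equation}
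For $v\in T_xM$, let $\nu_{x,v}$ be the signed measure on $\Sigma_x$ whose density with respect to surface measure is $\langle\nabla_xF,v\rangle/|\nabla_yF|$ times the density of $\mu$. By the coarea formula, $\nu_{x,v}$ is the derivative of the measure $\one_{N_x}\mu$ in the direction $v$. It is nonzero for $v\neq0$, since the map in Assumption \ref{as:main}(3) is onto. This gives
\begin{equation}\label{eq:symdiff}
\mu(N_x\triangle N_{x'})\asymp\dist(x,x')
\end{equation}
for nearby points. For the remaining pairs, \eqref{eq:symdiff} follows from Assumption \ref{as:main}(2) and compactness.

Fix a finite atlas, and assign to each point of $M$ a chart that contains a ball of fixed radius around it. A map $\psi$ into $\R^d$ is \emph{admissible at $o$} if it is a polynomial of degree at most $s$ in the chart assigned to $U_o$, and its coefficients and $\|D\psi(U_o)^{-1}\|$ are at most $C_*$. The constant $C_*$ is fixed in Lemma \ref{lem:init}. We restrict $\psi$ to a ball of fixed radius around $U_o$ on which it is a diffeomorphism with uniformly bounded inverse derivatives.

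\begin{defn}[Accuracy]\label{def:acc}
A patch at $o$ is \emph{$(\rho,\eta)$-accurate} if $y_o=0$ and there is an admissible $\psi$ such that the points $z_i=\psi(U_i)/\rho$ satisfy
\[
\{i:|z_i|\le3\}\subset V\subset\{i:|z_i|\le5\},\qquad \max_{i\in V}|y_i-z_i|\le\eta .
\]
\end{defn}

From now on we assume
\begin{equation}\label{eq:range}
n^{-1/(s+d)}K^{-2}\le\rho\le\rho_0,\qquad \rho^{s-1/2}\le\eta\le\rho .
\end{equation}
This covers every pair $(\rho,\eta)$ that arises in the analysis of Algorithm \ref{alg:main}. Put
\[
m=n\rho^d,\qquad m'=n\rho,\qquad G_j(z)=\rho^{-1}F\big(\psi^{-1}(\rho z),U_j\big).
\]
Thus $G_j(z_i)=F_{ij}/\rho$, and the derivatives of $G_j$ of order $l\ge1$ are $O(\rho^{l-1})$. A patch has about $m$ rows, and about $m'$ columns cut it. By \eqref{eq:range},
\begin{equation}\label{eq:degree}
\kappa\rho^{s-1/2}\,m\ge n^{1/(2(s+d))-o(1)} .
\end{equation}

\subsection{Counts and Scores}

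We use two consequences of the Chernoff and Hoeffding bounds.

\smallskip
\noindent\textbf{(P1)} Consider $n^{O(1)}$ subsets $D$ of $M$, each determined by $O(1)$ latent positions. W.e.p., each contains between $\frac12n\mu(D)-\log^3n$ and $2n\mu(D)+\log^3n$ of the $U_i$.

\smallskip
For a vector $c$ of signs indexed by a set $J$ of pairs, define its \emph{deficit} to be
\[
\sum_{J}\bar A_{ij}(S_{ij}-c_{ij})=2\sum_{J:\ c_{ij}\ne S_{ij}}\bar A_{ij}S_{ij}.
\]
Changing one sign, or adding or removing one pair, changes the deficit by at most $2$. By \eqref{eq:gap}:

\smallskip
\noindent\textbf{(P2)} Consider $n^{O(1)}$ sign vectors, each indexed by pairs with a common endpoint and determined by the latent positions. W.e.p., any of them with deficit at most $N\geq 0$ differs from $S$ in at most $C(N+\log^3n)$ places.

\smallskip
The sets and vectors to which we apply these facts are described by boundedly many real parameters, such as the coefficients of $\psi$, a point of $M$, or the endpoints of an interval. We may round these to a grid of mesh $n^{-C}$, far below every width that occurs. So (P1) and (P2) hold on one event for all values of the parameters, including values that depend on $G$. By \eqref{eq:degree}, $\log^3n$ is negligible next to $\kappa\eta m$.

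\subsection{Band Matrices}

Fix $o$ and $\rho$. Take as rows the vertices within distance $C\rho$ of $U_o$, with $C$ large enough to include every accurate patch. For an interval $I\subset[-1,1]$, define
\[
(E_I)_{ij}=\frac{\one\{F_{ij}/\rho\in I\}}{|I|\sqrt{mm'}}\quad(j\in[n]),\qquad E_\sigma=E_{[-\sigma,\sigma]} .
\]
The next lemma says that a very thin band behaves like a thick one.

\begin{lemma}\label{lem:band}
W.e.p.\ the following hold for all $o$, all $\rho$ as in \eqref{eq:range}, all $\sigma\le1$, and all intervals $I,I'\subset[-1,1]$ of length at least $\kappa\rho^{s-1/2}$.
\begin{enumerate}
\item[(a)] $\|E_I\|\le C$, and the entrywise product of $E_I$ with $A-\E[A\mid U]$ has norm at most $n^{-c_0}$.
\item[(b)] If $I,I'\subset[-\sigma,\sigma]$, then $\|E_I-E_{I'}\|\le C\sigma^{1/6}+n^{-c_0}$.
\item[(c)] If $\sigma\ge n^{-c_0}$ and $\mathcal B$ is any set of at most $\kappa^{1/4}m$ rows, then every entry of $E_\sigma E_\sigma^\top\one_{\mathcal B}$ is at most $C\kappa^{1/8}$.
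\item[(d)] If $\sigma$ is a fixed positive power of $\kappa$, then $E_\sigma$ is within $C\sigma$, in norm, of a matrix of rank at most $C\sigma^{-2d}$.
\end{enumerate}
\end{lemma}

\subsection{Three Deterministic Lemmas}

The first two concern Algorithm \ref{alg:label}.

\begin{lemma}\label{lem:label}
If $\mathbf W$ has at most $R$ singular values above $\varsigma$, the grid in Algorithm \ref{alg:label} needs at most $(2+CR\|\mathbf W\|/\varsigma)^R$ points. If this number is at most $n$, the output is within $4\varsigma\sqrt{n_1n_2}$ of the maximum.
\end{lemma}

\begin{lemma}\label{lem:dom}
Let $|\mathbf W|\le\mathbf N$ entrywise, with $\|\mathbf N\|\le1$. If $\mathbf N$ has at most $R$ singular values above $\vartheta^2/2$, then $\mathbf W$ has at most $4R/\vartheta^4$ singular values above $\vartheta$.
\end{lemma}

The third says that an undetectable displacement is smooth. For $u\in L^2(B_1;\R^d)$, define
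\[
\Delta_u(\theta,t)=\min_{\deg Q\le s}\int_{B_1\cap\{\theta\cdot z=t\}}|\theta\cdot u+Q|^2,\qquad
\mathcal Q(u)=\int_{\mathbb S^{d-1}}\int_{-1/2}^{1/2}\Delta_u(\theta,t)\,dt\,d\theta .
\]

\begin{lemma}[Rigidity]\label{lem:rigid}
For every $u\in L^2(B_1;\R^d)$ there is a field $\Pi$ with
\[
\|u-\Pi\|_{L^2(B_1)}^2\le C\mathcal Q(u),\qquad \|\Pi\|_{C^{s+1}(B_{1/2})}\le C\|u\|_{L^2(B_1)} .
\]
\end{lemma}

\section{Analysis of Algorithm \ref{alg:init}}\label{sec:init}

Let $\zeta=k^{-1/(2d)}$. This is smaller than every power of $\rho_0$.

\begin{lemma}\label{lem:coarse}
W.e.p., each row of $H^0$ differs from that of $H$ in at most $C\zeta n$ entries.
\end{lemma}

\begin{proof}
Fix $i$ and consider its call to \textit{Label}. We have $\|\mathbf W\|_F^2\le n^2k2^k$, so at most $k^32^k$ singular values exceed $n/k$. By Lemma \ref{lem:label} and \eqref{eq:param}, the output is within $4n^2/k$ of the maximum.

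Say that a labelling errs at $(a,j)$ if $u_a(v_j)\ne S_{aj}$. Partition $M$ into $k$ sets of diameter $O(\zeta^2)$, and label each column by the set that contains it. By \eqref{eq:slab} and (P1), suitable row labels then give $O(\zeta^2n^2)$ errors. By Hoeffding's inequality, the values of all the at most $(k2^k)^n$ labellings are w.e.p.\ within $Ckn^{3/2}$ of their means given $U$. Each error off the diagonal lowers the mean by between $2\gamma$ and $2$. So the output has $O(\zeta^2n^2)$ errors.

Let $e_j$ be the number of errors in column $j$. Let $j^*$ be a column with the fewest errors among those labelled $v_j$, chosen once for each label. Columns $j$ and $j^*$ of $S$ differ in at most $2e_j+1$ places. By \eqref{eq:symdiff} and (P1), $\dist(U_j,U_{j^*})\le C(e_j+\log^3n)/n$. This distance therefore exceeds $\zeta$ for only $O(\zeta n)$ columns. For any other column, $S_{ij^*}=S_{ij}$ unless $|F_{ij}|\le C\zeta$. Hence the vector $(S_{ij^*})_j$, which is constant on label classes, has deficit $O(\zeta n)$.

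Row $i$ of $2H^0-1$ minimizes the deficit among the $2^k$ vectors that are constant on label classes. Given $U$, these classes are independent of the edges at $i$, so (P2) applies conditionally on them. This gives the claim.
\end{proof}

Let $h=\one\{F>0\}$ and $\mathcal Tg(x)=\int_{N_x}g\,d\mu$, and let $h^{(l)}$ be the kernel of $\mathcal T^l$. Define
\[
\Phi(x,x')=\int_{N_x}\exp\big(h^{(2s)}(y,x')\big)\,d\mu(y),\qquad \Phi_n(x)=n^{-1/2}\big(\Phi(x,U_l)\big)_{l\in[n]}\in\R^n .
\]

\begin{lemma}\label{lem:Phi}
W.e.p., $\|\Phi_n\|_{C^{s+1}}\le C$ and $|\Phi_n(x)-\Phi_n(x')|\ge c\dist(x,x')$. Moreover, if \eqref{eq:Z} is applied to any $\{0,1\}$-matrix that differs from $H$ in at most $\zeta'n$ entries per row, then
\[
\max_i|Z_i-\Phi_n(U_i)|\le C\zeta'+n^{-1/3}.
\]
\end{lemma}

\begin{proof}
The operator $\mathcal T$ maps bounded functions to continuous ones. For continuous $g$ we have $\partial_v\mathcal Tg(x)=\int g\,d\nu_{x,v}$. The $\Sigma_x$ form a smooth family of compact hypersurfaces, so $\mathcal T$ maps $C^l$ boundedly to $C^{l+1}$. Hence $h^{(2s)}(\cdot,x')$ is bounded in $C^{2s-2}$, and $\Phi(\cdot,x')$ is bounded in $C^{s+1}$, uniformly in $x'$.

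Put $f_y=h^{(s)}(y,\cdot)\in L^2(\mu)$, so that $h^{(2s)}(y,y')=\langle f_y,f_{y'}\rangle$. The map $y\mapsto f_y$ is continuous, and we claim that it is injective. If $f_y=f_{y'}$, then $g=\one_{N_y}-\one_{N_{y'}}$ is killed by a power of the self-adjoint operator $\mathcal T$, and so by $\mathcal T$. As $\mathcal Tg$ is continuous, $\|g\|_2^2=\mathcal Tg(y)-\mathcal Tg(y')=0$. So $y=y'$ by \eqref{eq:symdiff}.

Now let $\nu$ be a finite signed measure with $\int\exp(h^{(2s)}(y,x'))\,d\nu(y)=0$ for all $x'$. Integrating in $x'$ against $\nu$ gives
\[
\sum_{l\ge0}\frac1{l!}\Big\|\int f_y^{\otimes l}\,d\nu(y)\Big\|^2=0 .
\]
Thus $\nu$ annihilates the unital algebra generated by the functions $y\mapsto\langle f_y,g\rangle$, $g\in L^2(\mu)$. By the Stone--Weierstrass theorem, $\nu=0$.

Apply this to $(\one_{N_x}-\one_{N_{x'}})\mu$ and to $\nu_{x,v}$, which are nonzero for $x\ne x'$ and $v\neq0$. We find that $x\mapsto\Phi(x,\cdot)\in L^2(\mu)$ is an injective immersion, and hence bi-Lipschitz. By Hoeffding's inequality on a net, inner products of values and of first derivatives of $\Phi_n$ are w.e.p.\ uniformly within $o(1)$ of those of this map. With the $C^2$ bound, this gives the lower bound for $\Phi_n$.

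For the last claim, the entries of $H^0(H^0)^\top/n$ are within $2\zeta'+O(n^{-1/2}\log n)$ of $h^{(2)}(U_i,U_j)$, by Hoeffding's inequality. Each multiplication on the left by $H^0/n$ adds an entrywise error of the same order, and the exponential is Lipschitz on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:init}
There is a constant $C_*$ such that, w.e.p., every patch returned by Algorithm \ref{alg:init} is $(\rho_0,\rho_0^{s-1/2})$-accurate, with a map $\psi$ that is admissible with constant $C_*/2$. Also $D\psi(U_o)$ is within $o(1)$ of an isometry for the metric induced by $\Phi_n$.
\end{lemma}

\begin{proof}
By the last two lemmas, $Z_i=\Phi_n(U_i)+O(\zeta)$. So for $i\in V$ we have $\dist(U_i,U_o)=O(\rho_0)$, and $Z_i-Z_o$ is within $O(\rho_0^2)$ of the tangent space of $\Phi_n(M)$ at $\Phi_n(U_o)$. By (P1), some $d$ of these vectors span a volume at least $c\rho_0^d$. The chosen span therefore makes an angle $O(\rho_0)$ with the tangent space.

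Let $\psi$ be the Taylor polynomial of degree $s$ of $\pi(\Phi_n-\Phi_n(U_o))$ at $U_o$. Its coefficients are bounded, and its derivative at $U_o$ is as claimed. We have $|y_i-z_i|\le C(\rho_0^{s+1}+\zeta)/\rho_0\le\rho_0^{s-1/2}$ on $V$. Finally, $|z_i|=|Z_i-Z_o|/\rho_0+o(1)$ whenever either side is bounded, which gives the inclusions in Definition \ref{def:acc}.
\end{proof}

\section{Iterative Error Reduction}\label{sec:iter}

This section is deterministic. We work on the event where (P1), (P2) and Lemmas \ref{lem:band} and \ref{lem:init} hold.

\subsection{Analysis of Algorithm \ref{alg:fit}}

\begin{lemma}\label{lem:fit}
Let $\psi$ and $z_i$ come from a $(\rho,\eta)$-accurate patch, and let $2^{-T}\le r\le2$. Run \textit{Fit} on a set $R$ with $\{|z_i|\le r-\eta\}\subset R\subset\{|z_i|\le r+\eta\}$, using any positions with $|y_i-z_i|\le3\eta$. There is a constant $C_1$ such that the following hold for every column $j$.
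\begin{enumerate}
\item[(a)] Say that $j$ \emph{cuts} if $p_j$ or $G_j$ has a zero in $B_{3r/4}$. In that case
\[
G_j=\lambda_j\cdot\big(p_j^*+O(\rho^s)\big)\ \text{ on }B_5,\qquad \|p_j-p_j^*\|\le C\eta .
\]
Here $p_j^*$ is a polynomial of degree at most $s$ with nonlinear coefficients $O(\rho)$, and $\lambda_j$ is a positive function with $\lambda_j\asymp1$ and $|\nabla\lambda_j|=O(\rho)$.
\item[(b)] If $|z_i|\le2r/3$ and $|G_j(z_i)|>C_1\eta$, then $\sgn p_j(y)=S_{ij}$ whenever $|y-z_i|\le3\eta$.
\item[(c)] Let $\kappa\le\beta\le1$. Suppose that $j$ cuts, and that at most $\beta\eta m$ rows of $R$ have both $|G_j(z_i)|\le C_1\eta$ and $|y_i-z_i|>\beta\eta$. Then $\|p_j-p_j^*\|\le C\beta\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $p^\circ\in\mathcal P$ has the sign of $G_j$ at every point of $B_3$ with $|G_j|\ge C\rho^s$. If $G_j$ has no zero in $B_3$, take $z\mapsto z_1\pm10d$. Otherwise, write its zero set as a graph in the direction of its largest partial derivative, and round the Taylor polynomial of that graph. Note that $\rho^s\le\rho^{1/2}\eta$.

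By (P1), the vector $(\sgn p^\circ(y_i))_{i\in R}$ has deficit $O(\eta m)$. By maximality, so does $(\sgn p_j(y_i))_{i\in R}$. Now replace $y_i$ by $z_i$, and $R$ by $\{|z_i|\le r\}$. This affects only rows with $|p_j(z_i)|\le C\eta$ or with $z_i$ within $\eta$ of $\partial B_r$, and there are $O(\eta m)$ of them. The resulting vector is covered by (P2). With (P1), we obtain
\begin{equation}\label{eq:vol}
\mathrm{Vol}\{z\in B_r:\sgn p_j(z)\ne\sgn G_j(z)\}\le C\eta .
\end{equation}

Suppose that $j$ cuts. In $B_5$, the positivity sets of $p_j$ and $G_j$ are within $o(1)$ of half-spaces, and \eqref{eq:vol} forces these half-spaces to be within $o(1)$ of each other. So if $p_j=\pm z_l+q$, then $G_j=\lambda_j\cdot(\pm z_l+\tilde q)$, with the same sign and the same coordinate, for a smooth $\tilde q$ not involving that coordinate. Let $p_j^*$ be the Taylor polynomial of the second factor. The bounds on $\lambda_j$ and $p_j^*$ follow from those on the derivatives of $G_j$. Over some disc of radius $c$ both zero sets lie in $B_r$, so \eqref{eq:vol} bounds the integral of $|q-\tilde q|$ over this disc. All norms on polynomials of degree at most $s$ are equivalent, and (a) follows.

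If $j$ cuts, (a) gives the conclusion of (b) for all $|z_i|\le3$, once $C_1$ is large. If $j$ does not cut, both functions have constant sign on $B_{3r/4}$, and the signs agree by \eqref{eq:vol}. This proves (b).

For (c), repeat the derivation of \eqref{eq:vol}. Rows with $|G_j(z_i)|>C_1\eta$ are classified correctly by $p_j$ and $p^\circ$, at both $y_i$ and $z_i$, so they contribute nothing to any deficit. Among the other rows, we need only account for:
\begin{itemize}
\item those with $|y_i-z_i|>\beta\eta$, of which there are at most $\beta\eta m$;
\item those where $|p_j(z_i)|$ or $|G_j(z_i)|$ is $O(\beta\eta)$, of which there are $O(\beta\eta m)$;
\item those within $\eta$ of $\partial B_r$, of which there are $O(\eta^2m+\log^3n)$, because the surface meets this sphere at an angle bounded away from zero.
\end{itemize}
So \eqref{eq:vol} holds with $C\beta\eta$ on the right, and we conclude as in (a).
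\end{proof}

\subsection{Analysis of Algorithm \ref{alg:sync}}

\begin{lemma}\label{lem:sync}
Run \textit{Synchronize}$(\eta)$ on a $(\rho,\eta)$-accurate patch, and write the new positions as $z_i+\eta\tilde u_i$. Then $|\tilde u_i|\le3$. There is a field $\Pi$ with $\|\Pi\|_{C^{s+1}(B_{1/2})}\le C$ such that
\[
|\tilde u_i-\Pi(z_i)|\le\kappa^{1/4}
\]
for all but at most $\kappa^{1/3}m$ of the rows with $|z_i|\le1/3$.
\end{lemma}

\begin{proof}
The bound $|\tilde u_i|\le3$ is immediate. Every column that is kept cuts, in the sense of Lemma \ref{lem:fit}. For any column whose surface meets $B_5$, write
\[
G_j(z)=b_j(\theta_j\cdot z-t_j)+O(\rho),\qquad b_j=|\nabla G_j(0)|\asymp1,\quad|\theta_j|=1 ,
\]
where the first term is the linearization at $0$. By Lemma \ref{lem:fit}(a), all columns with $|t_j|\le0.6$ are kept.

The pair $(\theta_j,\rho t_j)$ is a Lipschitz function of $U_j$. By the curvature assumption, this function maps a neighbourhood of $\Sigma_{\psi^{-1}(0)}$ onto a set containing $\mathbb S^{d-1}\times[-c,c]$. Therefore
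\begin{equation}\label{eq:boxes}
\mathbb P\big[(\theta_j,t_j)\in D\big]\ge c\rho\,\mathrm{Vol}(D)\qquad\text{for }D\subset\mathbb S^{d-1}\times[-0.6,0.6],
\end{equation}
for each fixed $\psi$. By \eqref{eq:slab}, \eqref{eq:boxes} and (P1), we have $n_1\asymp m$ and $n_2\asymp m'$.

\smallskip
\emph{Step 1: Linearization.} Take any labelling $(u_i),(P_j)$. Put
\[
\tilde u_i=u_i+\frac{y_i-z_i}\eta,\qquad Q_j=\lambda_j(0)\Big(P_j+\frac{p_j-p_j^*}\eta\Big),\qquad e_{ij}=b_j\,\theta_j\cdot\tilde u_i+Q_j(z_i).
\]
Then $\|Q_j\|$ and $|e_{ij}|$ are $O(K)$. Expand around $z_i$, multiply by $\lambda_j(z_i)$, and use Lemma \ref{lem:fit}(a). The remainders are $O(K\rho\eta+K\eta^2+\rho^s)$, so
\begin{equation}\label{eq:lin}
c_{ij}(u_i,P_j)=\sgn\big(G_j(z_i)+\eta e_{ij}+O(\kappa\eta)\big).
\end{equation}
Rounding $(z_i-y_i)/\eta$ and $(p_j^*-p_j)/\eta$ gives a labelling with all $e_{ij}=O(\kappa)$. By \eqref{eq:lin} and (P1), its deficit is $O(\kappa\eta mm')$.

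\smallskip
\emph{Step 2: The optimization succeeds.} By \eqref{eq:lin}, all weights $W_{ij}(u,P)$ vanish unless $|G_j(z_i)|\le CK\eta$. So $|\mathbf W|$ is at most
\[
\mathbf N=4CK\eta\sqrt{mm'}\;E_{CK\eta}\otimes\mathbf J
\]
entrywise, where $\mathbf J$ is the all-ones matrix indexed by the labels. There are $\kappa^{-O(1)}$ labels, so $\|\mathbf N\|\le\kappa^{-O(1)}\varsigma$.

By Lemma \ref{lem:band}(b) and (d), for every fixed $a$ the matrix $E_{CK\eta}$ has only $\kappa^{-O(1)}$ singular values above $\kappa^a$. Since $\mathbf J$ has rank one, Lemma \ref{lem:dom}, applied after rescaling, shows that $\mathbf W$ has $\kappa^{-O(1)}$ singular values above $\varsigma$. The grid in Lemma \ref{lem:label} then has $\exp(\kappa^{-O(1)})\le n$ points, and the output is within $O(\kappa\eta mm')$ of optimal. The objective equals a constant minus the deficit. By Step 1,
\begin{equation}\label{eq:deficit}
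\text{the output has deficit }O(\kappa\eta mm').
\end{equation}
From now on $\tilde u_i$, $Q_j$ and $e_{ij}$ refer to the output.

\smallskip
\emph{Step 3: From thin bands to thick slabs.} Group the rows by rounding $(z_i,\tilde u_i)$ to precision $\kappa^2$, and the columns by rounding $(b_j\theta_j,Q_j)$. This splits the pairs into $\kappa^{-O(1)}$ product blocks $X$. On each block $e_{ij}=e_X+O(\kappa)$, for some $e_X\in\kappa\Z$. Let $\sigma=\kappa^a$ with $a$ a large constant, and put
\[
L_X=\frac1{2\sigma}\#\{(i,j)\in X:|G_j(z_i)|\le\sigma\},\qquad\text{so that }\sum_XL_X=O(mm').
\]

Let $I\subset[-\sigma,\sigma]$ have length at least $\kappa\eta$. Test Lemma \ref{lem:band}(a) and (b) against the indicator vectors of the two sides of $X$. The number of pairs in $X$ with $G_j(z_i)\in I$ is then
\[
|I|\big(L_X+O(\sigma^{1/6}mm')\big),
\]
and the sum of $A_{ij}-\E[A_{ij}\mid U]$ over these pairs is $O(|I|n^{-c_0}mm')$. Since these are operator norm bounds, it does not matter that $X$ depends on $G$.

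By \eqref{eq:lin}, the pairs of $X$ that the output classifies wrongly are those with $G_j(z_i)$ between $0$ and $-\eta e_X$, except possibly for pairs with $|G_j(z_i)+\eta e_X|\le C\kappa\eta$. Both intervals lie in $[-\sigma,\sigma]$, and $S_{ij}$ is constant on the first. So by \eqref{eq:gap}, half the deficit on $X$ is at least
\[
\eta\big(\gamma|e_X|L_X-C\kappa L_X-CK\sigma^{1/6}mm'\big).
\]
Choose $a$ so large that the last terms sum to at most $\kappa\eta mm'$. Then \eqref{eq:deficit} gives $\sum_X|e_X|L_X=O(\kappa mm')$. As $|e_{ij}|=O(K)$,
\begin{equation}\label{eq:thick}
\frac1{\sigma mm'}\sum_{i,j:\ |G_j(z_i)|\le\sigma}e_{ij}^2\le CK\kappa .
\end{equation}

\smallskip
\emph{Step 4: Rigidity.} Cover $B_1$ by a grid of cubes of side $\sigma^2$. Each contains $\asymp m\sigma^{2d}$ of the points $z_i$. Divide each cube into pieces of equal volume, one for each of its rows, and set $u=\tilde u_i$ on the piece of row $i$. Each piece has volume $\asymp1/m$.

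Divide $\mathbb S^{d-1}\times[-0.6,0.6]$ into cells of diameter $O(\sigma^2)$ and volume $\asymp\sigma^{2d}$. By \eqref{eq:boxes} and (P1), each cell contains $(\theta_j,t_j)$ for at least $cm'\sigma^{2d}$ columns. Let $(\theta,t)$ lie in the cell of column $j$, and let $z\in B_1$ lie in the piece of row $i$. For a small constant $c'$, if $|\theta\cdot z-t|\le c'\sigma$ then $|G_j(z_i)|\le\sigma$. Also
\[
\theta\cdot u(z)+Q_j(z)/b_j=e_{ij}/b_j+O(K\sigma^2).
\]
Integrating the square of this over the slab gives
\[
\frac1\sigma\int_{t-c'\sigma}^{t+c'\sigma}\Delta_u(\theta,t')\,dt'\le\frac C{\sigma m}\sum_{i:\ |G_j(z_i)|\le\sigma}e_{ij}^2+CK^2\sigma^4 .
\]
Average over the columns of the cell, integrate over $(\theta,t)$, and use \eqref{eq:thick}. The result is $\mathcal Q(u)\le CK\kappa$.

Lemma \ref{lem:rigid} now gives $\Pi$. Its $C^{s+1}$ norm is bounded by a constant, with no factor of $K$, because $|u|\le3$. A row with $|z_i|\le1/3$ and $|\tilde u_i-\Pi(z_i)|>\kappa^{1/4}$ contributes at least $c\kappa^{1/2}/m$ to $\|u-\Pi\|_{L^2}^2$. So there are at most $CK\kappa^{1/2}m\le\kappa^{1/3}m$ such rows.
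\end{proof}

\subsection{Analysis of Algorithm \ref{alg:clean}}

A small set of inaccurate rows can fill the entire band of a column, so one round of refitting may not remove it. Lemma \ref{lem:band}(c) shows that such a set cannot sustain itself.

\begin{lemma}\label{lem:clean}
Let $K^{-s-2}\le\beta\le K^{-1}$. Suppose that a $(\rho,\eta)$-accurate patch has $|y_i-z_i|\le\beta\eta$ for all but at most $\kappa^{1/4}m$ rows. Then, after \textit{Clean}$(\eta)$, every remaining row has $|y_i-z_i|\le C\beta\eta$.
\end{lemma}

\begin{proof}
Every position stays within $3\eta$ of $z_i$, so Lemma \ref{lem:fit} applies in each round. Consider one round, and let $\mathcal B$ be the set of rows with $|y_i-z_i|>\beta\eta$ at its start. Call $i$ and $j$ \emph{incident} if $|G_j(z_i)|\le C_1\eta$. Call a column \emph{bad} if it is incident to more than $\beta\eta m$ rows of $\mathcal B$. Let $\mathcal B'$ be the set of remaining rows that are incident to more than $\beta\eta m'$ bad columns.

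Take a remaining row $i\notin\mathcal B'$, and any point $y$ in its search range. For columns not incident to $i$, Lemma \ref{lem:fit}(b) gives $\sgn p_j(y)=S_{ij}=\sgn G_j(y)$. For incident columns that are not bad, Lemma \ref{lem:fit}(c) gives $\sgn p_j(y)=\sgn G_j(y)$ unless $|G_j(y)|\le C\beta\eta$. So the vectors $(\sgn p_j(y))_j$ and $(\sgn G_j(y))_j$ differ in $O(\beta\eta m')$ places.

At the grid point nearest to $z_i$, both vectors have deficit $O(\beta\eta m')$. Hence both do at the maximizer $\hat y$. By (P2), $\sgn G_j(\hat y)\ne S_{ij}$ for only $O(\beta\eta m')$ columns. By \eqref{eq:symdiff} and (P1), the number of such columns is at least $cm'|\hat y-z_i|-\log^3n$. Thus $|\hat y-z_i|\le C\beta\eta$.

It remains to bound $|\mathcal B'|$. Let $E=E_{C_1\eta}$. Counting paths of length two shows that $(EE^\top\one_{\mathcal B})_i\ge c\beta^2$ for all $i\in\mathcal B'$. Let $\sigma=\max(C_1\eta,n^{-c_0})$. By Lemma \ref{lem:band}(c), all entries of $E_\sigma E_\sigma^\top\one_{\mathcal B}$ are $O(\kappa^{1/8})=o(\beta^2)$. Either $E=E_\sigma$, or $\|E-E_\sigma\|\le Cn^{-c_0/6}$ by Lemma \ref{lem:band}(b). In both cases,
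\[
c\beta^4|\mathcal B'|\le\big|(EE^\top-E_\sigma E_\sigma^\top)\one_{\mathcal B}\big|^2\le Cn^{-c_0/3}|\mathcal B| .
\]
So each round multiplies $\beta$ by a constant, and multiplies the number of exceptional rows by at most $n^{-c_0/4}$. Since $T>4/c_0$, none are left at the end.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}

\begin{lemma}\label{lem:iter}
W.e.p., for every $o$, the patch in Algorithm \ref{alg:main} is $(\rho,\rho^{s-1/2})$-accurate each time the loop condition is tested. The corresponding maps $\psi$ are within $o(1)$ of the one in Lemma \ref{lem:init}.
\end{lemma}

\begin{proof}
Lemma \ref{lem:init} starts the induction. Suppose the patch is $(\rho,\eta)$-accurate with $\eta=\rho^{s-1/2}$, and let $\Pi$ be given by Lemma \ref{lem:sync}. For $l\le s+1$, the derivatives of order $l$ of $\rho\eta\,\Pi(\psi/\rho)$ are $O(\rho^{s+1/2-l})$. Let $\psi'$ be the Taylor polynomial of degree $s$, at $U_o$, of
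\[
\psi+\rho\eta\,\Pi(\psi/\rho).
\]
Then $\|\psi'-\psi\|\le C\rho^{1/2}$. Within distance $O(\rho/K)$ of $U_o$, the Taylor remainder is at most $C\rho\eta K^{-s-1}$.

Each zoom translates the positions. We translate $\psi'$ in the same way, by an amount that is $O(\rho)$ in its own units. The scales decrease at least geometrically, so the changes to $\psi$ over the whole run add up to $O(\rho_0^{1/2})=o(1)$. Thus $\psi'$ is admissible, and all constants are the same at every step.

After the zoom by $K$, measure errors against $\psi'$ at scale $\rho/K$. Every row has error $O(K\eta)$, so the patch is $(\rho/K,K^2\eta)$-accurate. Apart from at most
\[
\kappa^{1/3}n\rho^d\le\kappa^{1/4}n(\rho/K)^d
\]
rows, the error is at most $K\eta(\kappa^{1/4}+CK^{-s-1})\le CK^{-s}\eta$. Lemma \ref{lem:clean} applies with $\beta=CK^{-s-2}$. So \textit{Clean} gives error $O(K^{-s}\eta)$ to every row with $|y_i^0|\le2^{1-T}$.

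The second zoom takes this radius to $8$, so the inclusions of Definition \ref{def:acc} hold at the new scale $\rho'=\rho/(2^{T+2}K)$. The error is still $O(K^{-s}\eta)$, while
\[
(\rho')^{s-1/2}\asymp K^{-s+1/2}\eta .
\]
As $K\to\infty$, the new patch is $(\rho',(\rho')^{s-1/2})$-accurate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The loop runs $O(\log n)$ times for each vertex, and every search is over a set of polynomial size. The final scale $\rho$ satisfies \eqref{eq:range} and $\rho\le n^{-1/(s+d)}$. By Lemmas \ref{lem:iter} and \ref{lem:fit}(b), $\hat H_{oj}=H_{oj}$ unless
\begin{equation}\label{eq:final}
|F_{oj}|\le C_1\rho^{s+1/2}\le C_1n^{-1+(d-1/2)/(s+d)} .
\end{equation}
Since $(d-1/2)/(s+d)<\epsilon$, this gives (1). Together with \eqref{eq:slab} and (P1), it gives (2).
\end{proof}

\section{Consequences for Downstream Tasks}\label{sec:down}

In this section $\rho$ is the final scale of Algorithm \ref{alg:main}, and $\eta=\rho^{s-1/2}$. We take $s$ large in terms of $d$, $\epsilon$, and $\ell$ or $\alpha$, so that in particular $\eta=o(n^{-1+\epsilon})$. Write $(V_o,y^o)$ for the final patch at $o$, and $\psi_o$ for its admissible map.

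Recompute \eqref{eq:Z} with $\hat H$ in place of $H^0$. By Lemma \ref{lem:Phi} and \eqref{eq:final}, the new rows satisfy $Z_i=\Phi_n(U_i)+O(n^{-1/3})$. Choose a maximal set $\mathcal O$ of vertices whose rows $Z_o$ are $\rho/2$-separated. The $U_i$ are $o(\rho)$-dense in $M$, and each $D\psi_o(U_o)$ is within $o(1)$ of an isometry for the metric induced by $\Phi_n$. So every $x\in M$ has $|\psi_o(x)|\le0.6\rho$ for some $o\in\mathcal O$, and has $|\psi_o(x)|\le5\rho$ for only $O(1)$ of them. Also $|\mathcal O|=O(\rho^{-d})$.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Take $s>\ell$ so large that $n^{-1/3}+\eta\le\rho^{\ell+1}$. For $o\in\mathcal O$, let $P_o:\R^d\to\R^n$ be the polynomial map of degree at most $\ell$ that minimizes $\sum_{i\in V_o}|P_o(y_i^o)-Z_i|^2$.

The Taylor polynomial of degree $\ell$ of $z\mapsto\Phi_n(\psi_o^{-1}(\rho z))$ has residuals $O(\rho^{\ell+1})$. By (P1), every ball of fixed radius in $B_1$ contains a constant fraction of the points $y_i^o$. So the root mean square over these points is a norm on polynomials of degree at most $\ell$, uniformly equivalent to the coefficient norm. Hence the coefficients of $P_o$ are within $O(\rho^{\ell+1})$ of the Taylor coefficients. It follows that, for $l\le\ell$, the derivatives of order $l$ of $P_o(\psi_o/\rho)-\Phi_n$ are $O(\rho^{\ell+1-l})$ on $\{|\psi_o|\le3\rho\}$.

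Fix a smooth $\chi\ge0$ that equals $1$ on $B_1$ and vanishes outside $B_2$. Set
\[
\hat U_i=\frac{\sum_{o\in\mathcal O:\,i\in V_o}\chi(y_i^o)P_o(y_i^o)}{\sum_{o\in\mathcal O:\,i\in V_o}\chi(y_i^o)},\qquad
\Psi=\frac{\sum_{o\in\mathcal O}\chi(\psi_o/\rho)P_o(\psi_o/\rho)}{\sum_{o\in\mathcal O}\chi(\psi_o/\rho)} .
\]
The denominators are at least $1$, and each sum has $O(1)$ nonzero terms. Therefore $|\hat U_i-\Psi(U_i)|=O(\eta)$. The weights in $\Psi$ sum to one and have derivatives of order $l$ that are $O(\rho^{-l})$, so $\|\Psi-\Phi_n\|_{C^\ell}=O(\rho)$. The two bounds on $\Psi$ now follow from Lemma \ref{lem:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Take $s>\alpha$, so that $b=n^{-1/(\alpha+d)}\le\rho$. Assign each vertex $i$ to some $o\in\mathcal O$ with $|y_i^o|\le1$, and let $Y_i$ be $\rho y_i^o$ rounded to $n^{-2}\Z^d$. Group the vertices according to $o$ and to the grid cube of side $b$ that contains $Y_i$. There are $O(b^{-d})$ groups.

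Split the pairs $i<j$ according to their two groups and the value of $\hat H_{ij}$. Let $\mathcal L$ be the linear space of arrays that, on each part, are polynomials of degree at most $\alpha$ in $(Y_i,Y_j)$. Its dimension is $O(b^{-2d})$. Let $\hat w$ be the orthogonal projection of $(A_{ij})_{i<j}$ onto $\mathcal L$.

Take Taylor polynomials of the two H\"older functions in the coordinates $\psi_o$. This gives a bounded element of $\mathcal L$ that is within $O(b^\alpha+\eta)$ of $w(U_i,U_j)$ whenever $\hat H_{ij}=H_{ij}$. So the squared distance from the true array to $\mathcal L$ is $O(n^2b^{2\alpha}+n^{1+\epsilon})$.

The space $\mathcal L$ depends on $G$, but it has few possible values. By \eqref{eq:final}, $\hat H$ can differ from $H$ only on a set of at most $n^{1+\epsilon}$ pairs that is determined by $U$. There are $n^{O(n)}$ choices of groups and coordinates. So, given $U$ and on the good event, $\mathcal L$ is one of $\exp(O(n^{1+\epsilon}))$ spaces.

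For a fixed space of dimension $D$, Hoeffding's inequality on a $1/2$-net of its unit sphere shows that the projection of $A-\E[A\mid U]$ has squared norm at most $C(D+t)$, except with probability $e^{-t}$. A union bound with $t=Cn^{1+\epsilon}$ gives total squared error
\[
O\big(n^2b^{2\alpha}+b^{-2d}+n^{1+\epsilon}\big)
\]
w.e.p. Dividing by $n^2$ completes the proof.
\end{proof}

\section{Unavoidable Errors}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider the pair $(1,2)$, and reveal $U_2,\dots,U_n$ to the estimator. Fix $U_2=y$ and a small constant $a$. Let
\[
D_+=\{x:0<F(x,y)<a/n\},\qquad D_-=\{x:-a/n<F(x,y)<0\}.
\]
Both sets have measure $\asymp a/n$. The flow of $-\nabla_xF/|\nabla_xF|^2$ for time $a/n$ is a bijection $\varphi:D_+\to D_-$. It moves points by $O(a/n)$, and it changes $\mu$ by a factor $1+o(1)$.

Fix $x\in D_+$. By \eqref{eq:symdiff}, if $a$ is small enough, then with probability at least $1/2$ none of $U_3,\dots,U_n$ lies in $N_x\triangle N_{\varphi(x)}$. In that case the laws of $G$ under $U_1=x$ and under $U_1=\varphi(x)$ differ only in the probability of the edge $\{1,2\}$. Their total variation distance is $p-q$, while the values of $H_{12}$ are different. So the two error probabilities sum to at least $1-(p-q)>0$. Integrating over $x\in D_+$ and over $y$ gives $\mathbb P[\hat H_{12}\ne H_{12}]\ge c/n$.

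For the last claim, threshold an estimate of $w(U_1,U_2)$ at $(p+q)/2$. Whenever the result differs from $H_{12}$, the squared error is at least $(p-q)^2/4$.
\end{proof}

\appendix

\section{Band Matrices: Proofs}

We use two standard matrix inequalities \cite[Theorems 1.1 and 1.6]{Tropp}, in the following forms.
\begin{itemize}
\item If $v_j$ are independent vectors of dimension at most $n$ with $|v_j|^2\le L$, then w.e.p.\ $\|\sum_jv_jv_j^\top\|\le C\|\sum_j\E v_jv_j^\top\|+CL\log^2n$.
\item Suppose that a matrix of size at most $n\times n$ has independent centred entries bounded by $1$, supported on a fixed pattern with at most $D\ge\log^2n$ entries in each row and column. Then w.e.p.\ its norm is at most $C\sqrt D\log n$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:band}]
By rounding and a union bound, we may fix $o,\rho,I,I',\sigma$. Since $F$ is positive on the diagonal and $\rho\to0$, the columns of $E_I$ indexed by its own rows vanish. By \eqref{eq:slab}, \eqref{eq:degree} and (P1), each column of $E_I$ has $O(m|I|)$ nonzero entries, and each row has $O(m'|I|)$.

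(a) The first bound is Schur's test. As $m\le m'$, the second inequality above bounds the other norm by $C\log n/\sqrt{m|I|}$. By \eqref{eq:degree}, this is at most $n^{-c_0}$.

For (b) and (c) we need a two-point estimate. Let $x,x'$ be at distance $r\rho$, with $0<r\le C$, and consider the map
\[
y\mapsto\Big(F(x,y),\ \frac{F(x',y)-F(x,y)}{r\rho}\Big).
\]
Up to $O(\rho)$ in $C^3$, its second component is $\langle\nabla_xF(x,y),e\rangle$ for a unit vector $e$. By Assumption \ref{as:main}(3), this function has nonzero derivative along $\Sigma_x$ at each of its zeros on $\Sigma_x$. So the map is a submersion over a fixed neighbourhood of $(0,0)$, uniformly in $x,x'$. On that neighbourhood, the image of $\mu$ has a density $\varpi$ with bounded $C^1$ norm. If $g$ is supported in $[-\sigma,\sigma]$ and $\sigma\le cr$, then
\begin{equation}\label{eq:two}
\Gamma(x,x'):=\int g\Big(\frac{F(x,y)}\rho\Big)g\Big(\frac{F(x',y)}\rho\Big)d\mu(y)=\frac\rho r\iint g(a)g(a')\,\varpi\Big(\rho a,\frac{a'-a}r\Big)da\,da' .
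\end{equation}

(b) By (a), we may assume that $\sigma$ is below a small constant. Let $g=\one_I/|I|-\one_{I'}/|I'|$ and $\iota=\min(|I|,|I'|)$. Since $\int g=0$ and $\int|g|\le2$, formula \eqref{eq:two} gives
\[
|\Gamma(x,x')|\le C\rho\sigma/r^2\le C\rho\sigma^{1/3}\qquad\text{for }r\ge\sigma^{1/3}.
\]
Now sum over the rows $i'$ within distance $\sigma^{1/3}\rho$ of a row $i$. By \eqref{eq:slab} and (P1),
\[
\sum_{i'}|\Gamma(U_i,U_{i'})|\le C\rho\,\sup_y\sum_{i'}\big|g(F(U_{i'},y)/\rho)\big|\le C\rho\big(m\sigma^{(d-1)/3}+\iota^{-1}\log^3n\big).
\]
Because $d\ge2$, Schur's test bounds the norm of the matrix $[\Gamma(U_i,U_{i'})]$ by $C\rho(m\sigma^{1/3}+\iota^{-1}\log^3n)$.

Condition on the set of rows and on their positions. The other positions are independent, each with law at most $2\mu$. The vectors $v_j=(g(F_{ij}/\rho))_i$ satisfy $|v_j|^2\le Cm/\iota$ for every value of $U_j$, and $\E v_jv_j^\top\preceq2[\Gamma(U_i,U_{i'})]$. The first inequality above gives, w.e.p.,
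\[
mm'\,\|E_I-E_{I'}\|^2\le Cm'\big(m\sigma^{1/3}+\iota^{-1}\log^3n\big).
\]
Now apply \eqref{eq:degree}.

(c) Let $r_0=\kappa^{1/8}$, and fix a row $i$. Suppose that $i'$ is at distance $r\rho$ from $i$, with $r\ge r_0$. Taking $g=\one_{[-\sigma,\sigma]}$, we have $\Gamma(U_i,U_{i'})\le C\rho\sigma^2/r$. This follows from \eqref{eq:two} if $\sigma\le cr$, and from \eqref{eq:slab} otherwise. Since $m'\sigma^2\ge\log^3n$, (P1) gives $(E_\sigma E_\sigma^\top)_{ii'}\le C/(mr_0)$. So these rows of $\mathcal B$ contribute at most $C\kappa^{1/4}/r_0$ in total.

Row $i$ of $E_\sigma$ has $O(m'\sigma)$ nonzero entries. By \eqref{eq:slab} and (P1), each column has $O(m\sigma r_0^{d-1})$ nonzero entries in rows within distance $r_0\rho$ of $i$. So the nearby rows contribute $O(r_0^{d-1})=O(r_0)$.

(d) Split the rows into $O(\sigma^{-2d})$ groups of diameter at most $\sigma^2\rho$, and replace each row of $E_\sigma$ by a fixed row of its group. An entry changes only if $F_{ij}/\rho$ lies in one of two intervals $I_\pm$ of length $C\sigma^2$ around $\pm\sigma$. The change is at most $C\sigma(E_{I_+}+E_{I_-})$ entrywise in absolute value, and so has norm $O(\sigma)$ by (a).
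\end{proof}

\section{Deterministic Lemmas: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:label}]
The bound on the size of the grid is immediate. Identify labellings with indicator vectors $\xi,\xi'$, of norms $\sqrt{n_1}$ and $\sqrt{n_2}$, so that the objective is $\xi^\top\mathbf W\xi'$. Let $(\xi_*,\xi_*')$ be optimal. The grid point $x$ nearest to the projection of $\xi_*'$ satisfies $|\mathbf W(x-\xi_*')|\le2\varsigma\sqrt{n_2}$. For the labelling $(\xi,\xi')$ built from $x$,
\begin{align*}
\xi^\top\mathbf W\xi'\ge\xi^\top\mathbf W\xi_*'&\ge\xi^\top\mathbf Wx-2\varsigma\sqrt{n_1n_2}\\
&\ge\xi_*^\top\mathbf Wx-2\varsigma\sqrt{n_1n_2}\ge\xi_*^\top\mathbf W\xi_*'-4\varsigma\sqrt{n_1n_2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Suppose that $\mathbf W$ has $r$ singular values above $\vartheta$. Let $f_a,g_b\in\R^r$ be the rows of the matrices formed by the corresponding left and right singular vectors. Then
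\[
\sum_a|f_a|^2=\sum_b|g_b|^2=\sum_{a,b}\langle f_a,g_b\rangle^2=r .
\]
Let $\Xi_{ab}=\langle f_a,g_b\rangle^2/(|f_a||g_b|)$, with $0/0=0$. This is the inner product of $f_a^{\otimes2}/|f_a|$ and $g_b^{\otimes2}/|g_b|$, so $\Xi$ has nuclear norm at most $r$. Also $\Xi_{ab}\le|\langle f_a,g_b\rangle|$, so $\|\Xi\|_F^2\le r$. By the Cauchy--Schwarz inequality,
\[
(r\vartheta)^2\le\Big(\sum_{a,b}\mathbf N_{ab}|\langle f_a,g_b\rangle|\Big)^2\le\Big(\sum_{a,b}\mathbf N_{ab}|f_a||g_b|\Big)\langle\mathbf N,\Xi\rangle\le r\,\langle\mathbf N,\Xi\rangle .
\]
Splitting the singular values of $\mathbf N$ at $\vartheta^2/2$ gives $\langle\mathbf N,\Xi\rangle\le\sqrt{Rr}+r\vartheta^2/2$. Hence $r\le4R/\vartheta^4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Write $D_{\theta,t}=B_1\cap\{\theta\cdot z=t\}$. By Fubini's theorem,
\[
\int_{\mathbb S^{d-1}}\int_{-1/2}^{1/2}\int_{D_{\theta,t}}|\theta\cdot u|^2=\int_{B_1}\int_{\{\theta:\,|\theta\cdot z|\le1/2\}}|\theta\cdot u(z)|^2\,d\theta\,dz\asymp\|u\|_{L^2}^2 ,
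\]
because the inner domain always contains a band of fixed width around an equator.

The quantity $\Delta_u(\theta,t)$ equals $\int_{D_{\theta,t}}|\theta\cdot u|^2$ minus the squared norm of the projection of $\theta\cdot u$ onto polynomials of degree at most $s$ on $D_{\theta,t}$. These discs have radius at least $\sqrt3/2$, so that squared norm is at most $C\sum_{|a|\le s}|\int_{D_{\theta,t}}z^au|^2$, where $a$ runs over multi-indices.

For $d\ge2$, the Radon transform is compact from $L^2(B_1)$ to $L^2(\mathbb S^{d-1}\times[-1,1])$, since it maps boundedly into the Sobolev space of order $(d-1)/2$ \cite[Section II.5]{Nat}. So $\mathcal Q$ is a bounded nonnegative quadratic form, and there is a compact operator $\mathcal K$ with
\[
\|u\|^2\le C\mathcal Q(u)+\|\mathcal Ku\|^2 .
\]
It follows that any bounded sequence with $\mathcal Q(u_l)\to0$ has a convergent subsequence. Therefore the null space $\mathcal E$ of $\mathcal Q$ has finite dimension, and $\mathcal Q(u)\ge c\|u\|^2$ on $\mathcal E^\perp$. Let $\Pi$ be the orthogonal projection of $u$ onto $\mathcal E$. This gives the first bound.

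For the second, it is enough to show that each $v\in\mathcal E$ is smooth on $B_{1/2}$, since every seminorm on a finite-dimensional space is bounded. Let $\mathcal E'$ be the null space of the same form with $B_{1/2}$ in place of $B_1$ and $|t|\le1/4$ in place of $|t|\le 1/2$. By scaling, it has finite dimension. Translates of polynomials are polynomials, so every translate of $v$ by less than $1/4$ restricts to an element of $\mathcal E'$. Hence so do the mollifications of $v$. These lie in the subspace of smooth elements of $\mathcal E'$, which is closed, and they converge to $v$ in $L^2(B_{1/2})$. Thus $v$ is smooth there.
\end{proof}

\end{document}
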